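\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The Relaxation Time of FCFS Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents and goods of several types arrive in Poisson streams. Each good takes the longest waiting compatible agent, or is lost if there is none. The steady state of this system is known to have product form. We determine how fast it is approached. On every compatibility graph and at every stable load, the relaxation time is the largest eigenvalue of the covariance matrix of the queue lengths, normalized by the arrival rates. This holds up to universal factors and the mean interarrival time of the rarest type. With $J$ types of goods at load $\rho$, the worst case has exact order $J/(1-\rho)^2$, and a system started empty reaches steady state in polynomial time. We also treat symmetric FCFS matching, and find the order of the relaxation time for redundancy-$d$ and for the long chain.
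\end{abstract}

\begin{quotation}
\noindent
\begin{compactitem}[ ]
\item \ref{sec.intro}. Introduction
\item \ref{sec.model}. The Model, Previous Results, and the Main Theorem
\item \ref{sec.lags}. A Markov Process with a Log-Concave Stationary Distribution
\item \ref{sec.poincare}. A Poincar\'e Inequality for Exponential Jumps
\item \ref{sec.upper}. The Upper Bound
\item \ref{sec.lower}. The Lower Bounds, and the Passage from Delays to Queue Lengths
\item \ref{sec.worst}. Heavy Traffic, Empty Starts, and Symmetric FCFS Matching
\item \ref{sec.examples}. Two Illustrative Examples
\end{compactitem}
\end{quotation}

\section{Introduction}
\label{sec.intro}

Waiting lists for housing and organs, ride sharing platforms, and computer clusters that replicate their jobs have a common model. Agents of $I$ types wait for goods of $J$ types, and a bipartite graph specifies which goods suit which agents. An arriving good is allocated first come first served (FCFS) among the agents it suits. The attraction of the model is that its steady state can be written down for every graph. However, steady state formulas describe a system whose rates have been constant for a long time, and they come with no indication of how long. When demand changes by the hour, this decides whether they can be used at all. In this paper we show that the formulas themselves contain the answer.

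Our starting point is the directed FCFS matching model of Adan, Kleiner, Righter and Weiss \cite{akrw} and Weiss \cite{weiss}. From these papers and \cite{gardner} the following is known:
\begin{compactitem}[-]
\item The system is stable when every set of agent types has enough compatible goods, and the list of waiting agents then has a product form distribution.
\item The stationary matching is unique, and it is reversible under an exchange of matched pairs.
\item The normalizing constant, the matching rates and the delay distributions are explicit finite sums.
\end{compactitem}
Our results concern the relaxation time $\tau$, the time needed for all correlations with the present state to fall to $1/2$:
\begin{compactitem}[-]
\item Let $Q_i$ be the stationary number of waiting agents of type $i$, let $\lambda_i$ be their arrival rate, and let $\chi$ be the largest eigenvalue of the matrix $\Cov(Q_i,Q_k)/\sqrt{\lambda_i\lambda_k}$. We prove that
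\[
\chi/4\;\le\;\tau\;\le\;C(\chi+t_0),
\]
where $t_0$ is the mean interarrival time of the rarest type. The constant $C$ does not depend on the graph, the numbers of types or the rates (Theorem \ref{thm.main}). This is a second order counterpart of Little's law. Dividing the mean queue by the arrival rate gives the waiting time, and dividing its variance by the arrival rate gives the relaxation time.
\item We find the worst case. If the rarest good type has rate 1 and the load is $\rho$, then $\tau=O(J/(1-\rho)^2)$, and this order is attained. The extremal systems are slower than their slowest $M/M/1$ bottleneck by a factor of order $J^2$ (Theorem \ref{thm.worst}).
\item We deduce polynomial convergence from the empty state, and error bounds for matching rates over a finite horizon (Corollary \ref{cor.finite}).
\item We obtain the corresponding result for symmetric FCFS matching, with no additive term (Theorem \ref{thm.symmetric}).
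\end{compactitem}

We turn to related work. Symmetric FCFS matching of two infinite sequences is due to Caldentey, Kaplan and Weiss \cite{ckw}. Its product form was found by Adan and Weiss \cite{aw}, and its reversibility in \cite{abmw}. General graphs are treated in \cite{mbm}, and \cite{gr} surveys the area. Convergence to stationarity in these models is proved by positive recurrence or by coupling, without a usable rate. Regeneration at the empty state cannot supply a good one, since the probability of that state may be exponentially small in $J$. Relaxation times have long been studied for particular queues \cite{bvd,gg}, and mean field limits are available for exchangeable redundancy systems \cite{stolyar}. We know of no earlier polynomial bound for general compatibility graphs.

We use two results from convex geometry. One is the $H^{-1}$ inequality of Barthe and Klartag \cite{bk}. The other is the Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{kls}, recently proved by Bizeul, Klartag and Lehec \cite{bkl} using a criterion of Song and Zhang; see also \cite{bala}. Convexity has been used to bound relaxation times of other non-reversible processes in \cite{clw,el}. One of our steps borrows the idea of the revealment bound of Schramm and Steif \cite{ss}.

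The sections are organized as follows. Section \ref{sec.model} defines the model and states the main theorem. In Section \ref{sec.lags} we record how far each good type lags behind the present in its search for agents. This is the state description of \cite{aw}, measured in time, and its distribution is a continuous form of those in \cite{weiss}. What matters here is that it is log-concave.

In Section \ref{sec.poincare} we convert the KLS inequality, which concerns gradients, into an inequality for the jumps of the lags, with no loss in the dimension.

Section \ref{sec.upper} deals with the main obstacle. A statistic of the middle of a long queue is unaffected by the next arrival or departure, so a Poincar\'e inequality for the queue itself does not give the right rate. We embed the queue in a Poisson process that is independent of the lags. We then show that a function which is insensitive to matches is close to a function of the recent points of that process, and these are independent of the initial state.

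Section \ref{sec.lower} completes the proof. Sections \ref{sec.worst} and \ref{sec.examples} contain consequences and examples.

\section{The Model, Previous Results, and the Main Theorem}
\label{sec.model}

Agents of types $i=1,\ldots,I$ and goods of types $j=1,\ldots,J$ arrive in independent Poisson processes with positive rates $\lambda_i$ and $\mu_j$. Agents wait. An arriving good leaves at once, together with the oldest compatible waiting agent if there is one. The sequence of arriving types is the i.i.d.\ sequence of \cite{weiss}. The same process describes a cancel-on-completion redundancy system with independent exponential service times \cite{akrw}.

\paragraph{Notation}
We write $\S(i)$ and $\C(j)$ for the neighbors of $i$ and of $j$ in the compatibility graph, which has no isolated vertices. For a set $A$ of agent types, $\S(A)=\bigcup_{i\in A}\S(i)$ and $\lambda_A=\sum_{i\in A}\lambda_i$, and similarly for $\mu$. The smallest rates are $\lambda_{\min}$ and $\mu_{\min}$. The load is
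\[
\rho=\max_{A\ne\emptyset}\lambda_A/\mu_{\S(A)}.
\]
The norm $\|\cdot\|$ is the $L^2$ norm for random variables and the operator norm for matrices. The letters $c,C$ denote universal positive constants, and $\asymp$ denotes equality up to such factors.

The full state $\eta(t)$ is the set of pairs $(i,a)$ giving the type and age of each waiting agent. It determines the list $X(t)$ of their types, oldest first, and the vector $Q(t)$ of their numbers. Both $\eta$ and $X$ are Markov processes. Let $m_j(\eta)$ be the age of the oldest agent with type in $\C(j)$, and let $R_j\eta$ be $\eta$ with that agent removed. If there is no such agent, $m_j=0$ and $R_j\eta=\eta$. Thus $m_j$ is the delay of the match that a good of type $j$ would make.

We quote three theorems.

\begin{theorem}[Product Form and Poisson Departures \cite{gardner,akrw}]
\label{thm.product}
$X$ is ergodic if and only if $\rho<1$. Its stationary distribution is then
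\begin{equation}
\label{eqn.product}
\pi_X(i_1,\ldots,i_L)=B\prod_{l=1}^L\frac{\lambda_{i_l}}{\mu_{\S(\{i_1,\ldots,i_l\})}}.
\end{equation}
In the stationary system the departures of agents of the different types form independent Poisson processes with rates $\lambda_i$.
\end{theorem}

The last assertion follows from the Reversibility Theorem of \cite{akrw}, by which the sequence remains i.i.d.\ when all matched pairs are exchanged. The constant $B$, the probability of an empty system, is calculated in \cite{weiss}. We assume $\rho<1$ from now on.

\begin{theorem}[KLS Inequality {\cite[Theorem 1.1]{bkl}}]
\label{thm.kls}
There is a universal constant $K\ge1$ with the following property. If $Z$ has a log-concave density on $\R^n$, and $v$ is locally Lipschitz with $v(Z)\in L^2$, then
$\Var v(Z)\le K\|\Cov Z\|\,\E|\nabla v(Z)|^2$.
\end{theorem}

\begin{theorem}[$H^{-1}$ Inequality {\cite[Proposition 10]{bk}}]
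\label{thm.dual}
Let $Z$ have a log-concave density on $\R^n$. Let $\|g\|_{-1}$ be the supremum of $\E[g(Z)v(Z)]$ over locally Lipschitz $v\in L^2$ with $\E|\nabla v|^2\le1$. If $h$ is locally Lipschitz, $h,\nabla h\in L^2$ and $\E\nabla h=0$, then $\Var h(Z)\le\sum_j\|\partial_jh\|_{-1}^2$.
\end{theorem}

\begin{definition}[Relaxation time]
For a stationary process $Z$, let $r_Z(t)$ be the supremum of the correlation of $f(Z(0))$ and $g(Z(t))$ over all square integrable $f,g$. The relaxation time is $\tau_Z=\inf\{t:r_Z(t)\le1/2\}$.
\end{definition}

For a Markov process with semigroup $P_t$, $r_Z(t)$ is the norm of $P_t$ on mean zero functions. It is nonincreasing and submultiplicative, so
\begin{equation}
\label{eqn.decay}
r_Z(t)\le2^{1-t/\tau_Z},\qquad \int_0^\infty r_Z(t)\,dt\le2\tau_Z .
\end{equation}
For a reversible process $\tau_Z$ is $\ln 2$ divided by the spectral gap.

We compare the relaxation time with three stationary quantities, all measured in units of time:
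\[
\chi=\Big\|\Big(\frac{\Cov(Q_i,Q_k)}{\sqrt{\lambda_i\lambda_k}}\Big)_{i,k}\Big\|,\qquad
\sigma=\Big\|\Big(\sqrt{\mu_j\mu_l}\,\Cov(m_j,m_l)\Big)_{j,l}\Big\|,\qquad
w=\max_i\frac{\E Q_i}{\lambda_i}.
\]
By Little's law $w$ is the largest mean waiting time.

\begin{theorem}[Relaxation Theorem]
\label{thm.main}
For every compatibility graph and all rates with $\rho<1$,
\begin{equation}
\label{eqn.mainQ}
\frac\chi4\;\le\;\tau_Q\;\le\;\tau_X\;\le\;\tau_\eta\;\le\;C\Big(\chi+\frac1{\lambda_{\min}}+\frac1{\mu_{\min}}\Big).
\end{equation}
In terms of delays, with no dependence on $\lambda_{\min}$,
\begin{equation}
\label{eqn.mainD}
\frac{\sigma+w}{16}\;\le\;\tau_\eta\;\le\;C\Big(\sigma+w+\frac1{\mu_{\min}}\Big).
\end{equation}
\end{theorem}

By (\ref{eqn.product}), $\E Q_i=-\lambda_i\,\partial\ln B/\partial\lambda_i$ and $\Cov(Q_i,Q_k)=\lambda_k\,\partial\E Q_i/\partial\lambda_k$. Hence $\chi$ is determined by the normalizing constant of \cite{weiss}. It is the largest eigenvalue of the sensitivity matrix $(\partial\E Q_i/\partial\lambda_k)$. For the $M/M/1$ queue it is the familiar $\mu/(\mu-\lambda)^2$.

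The proof gives $C=8000K^2$ in (\ref{eqn.mainQ}) and $C=864K$ in (\ref{eqn.mainD}), and we have not tried to reduce these. With the earlier bound of Klartag \cite{klartag} in place of Theorem \ref{thm.kls}, everything holds with $K=O(\log(I+J))$. We do not know whether the terms $1/\lambda_{\min}$ and $1/\mu_{\min}$ can be dropped.

\section{A Markov Process with a Log-Concave Stationary Distribution}
\label{sec.lags}

\begin{definition}[Lags]
The lag $T_j(t)$ of good type $j$ grows at rate $1$. When a good of type $j$ arrives, $T_j$ is reset to the age of the agent it takes, or to $0$ if it is lost.
\end{definition}

For $T\in\R_+^J$ let
\[
Y_i=\min_{j\in\S(i)}T_j,\qquad D(T)=\{(i,a):0\le a<Y_i\},\qquad G(T)=\sum_i\lambda_iY_i .
\]
$D(T)$ is the region that no compatible good has yet searched. Poisson processes of pairs $(i,a)$ will always have intensity $\lambda_i\,da$, so $G(T)$ is the total intensity of $D(T)$. For $z\ge0$, all neighbors of the set $\{i:Y_i>z\}$ lie in $\{j:T_j>z\}$. Applying the definition of $\rho$ and integrating against $kz^{k-1}dz$,
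\begin{equation}
\label{eqn.level}
\sum_i\lambda_iY_i^k\le\rho\sum_j\mu_jT_j^k,\qquad k\ge1 .
\end{equation}
We can therefore define a probability density on $\R^J_+$ by
\begin{equation}
\label{eqn.p}
p(T)\propto\exp\Big(G(T)-\sum_j\mu_jT_j\Big).
\end{equation}
It is log-concave, because $G$ is concave.

Let $T^{j,z}$ be $T$ with its $j$th coordinate replaced by $z$. A \emph{$j$-jump} from $T$ draws a fresh Poisson process $\eta$ on $D(T)$ and moves to $T'=T^{j,m_j(\eta)}$. Thus
\begin{equation}
\label{eqn.kernel}
P(T'_j\le z\mid T)=\exp\big(G(T^{j,z})-G(T)\big),\qquad 0\le z\le T_j .
\end{equation}
We write $\delta_jh(T)=h(T)-\E[h(T')\mid T]$.

\begin{proposition}
\label{thm.jump}
If $T$ has density $p$ and $T'$ results from a $j$-jump, then $T_j-T_j'$ is exponential with rate $\mu_j$ and is independent of $T'$.
\end{proposition}
\begin{proof}
Fix the other coordinates. Put $g(z)=\exp G(T^{j,z})$ for $z\ge0$, and $g(z)=0$ for $z<0$. By (\ref{eqn.p}) and (\ref{eqn.kernel}), the law of $(T_j,T_j')$ at $(t,z)$, $z\le t$, is proportional to
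\[
e^{-\mu_jt}g(t)\,dt\;\frac{dg(z)}{g(t)}=e^{-\mu_jz}dg(z)\cdot e^{-\mu_j(t-z)}dt .\qedhere
\]
\end{proof}

We will use this together with the elementary identity
\begin{equation}
\label{eqn.expo}
\E g'(E)=\gamma\,\E[g(E)-g(0)],
\end{equation}
valid when $E$ is exponential with rate $\gamma$, $g$ is locally Lipschitz and $g'(E)$ is integrable.

Start the system with $T(0)$ of density $p$ and, given $T(0)$, with $\eta(0)$ Poisson on $D(T(0))$. Let $\Hh_t$ be generated by $T(0)$, the goods up to time $t$, and the types and arrival times of the agents they took.

\begin{theorem}[Lag Representation]
\label{thm.lags}
\leavevmode
\begin{compactenum}[(i)]
\item Given $\Hh_t$, the state $\eta(t)$ is a Poisson process on $D(T(t))$.
\item $T(t)$ is a stationary Markov process, which makes $j$-jumps at rate $\mu_j$, and $\eta(t)$ is stationary.
\item Given $\eta(t)$, the variables $\mu_j(T_j(t)-m_j(\eta(t)))$ are independent standard exponentials. The constant factor in (\ref{eqn.p}) is $B\prod_j\mu_j$.
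\end{compactenum}
\end{theorem}
\begin{proof}
(i) Condition on the whole process of goods, and use induction on their arrivals. During an interval of length $s$ without goods, all ages and all $Y_i$ grow by $s$, and new agents fill the ages $[0,s)$ with an independent Poisson process. A good of type $j$ reveals the oldest point with type in $\C(j)$, or reveals that there is none. Given this, the remaining points are Poisson on the part of $D(T)$ that was not searched, which is $D(T^{j,m_j})$.

(ii) The description of the transitions follows from (i). A $j$-jump can be realized as
\[
T'_j=\max\Big(0,\max_{i\in\C(j)}(Y_i-E_i)\Big),
\]
with independent exponentials $E_i$ of rates $\lambda_i$. This map and the drift are nonexpansive in the maximum norm, so the semigroup $P_t$ of $T$ preserves bounded Lipschitz functions. For such a function $h$, the quotient $(P_sh-h)/s$ is bounded, and as $s\downarrow0$ it converges almost everywhere to $\sum_j(\partial_jh-\mu_j\delta_jh)$. Each summand has mean zero under $p$, by Proposition \ref{thm.jump} and (\ref{eqn.expo}). Applying this to $P_th$, the Lipschitz function $t\mapsto\int(P_th)\,p$ has right derivative zero. So $p$ is invariant, and by (i) the law of $\eta(t)$ is constant.

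(iii) The Poisson law on $D(T)$ has density $e^{-G(T)}1(\eta\subset D(T))$ with respect to a measure that does not depend on $T$ and gives mass 1 to $\emptyset$. Hence the joint density of $(T,\eta)$ is the constant in (\ref{eqn.p}) times $\prod_je^{-\mu_jT_j}1(T_j>m_j(\eta))$. Integration at $\eta=\emptyset$ identifies the constant.
\end{proof}

Define $\kappa=\|(\sqrt{\mu_j\mu_l}\Cov(T_j,T_l))_{j,l}\|$. Part (iii) gives
\begin{equation}
\label{eqn.kappa}
\kappa\le\sigma+1/\mu_{\min}.
\end{equation}
Given $T$, the $Q_i$ are independent Poisson variables with means $\lambda_iY_i$. Therefore
\begin{equation}
\label{eqn.cox}
w=\max_i\E Y_i,\qquad
\frac{\Cov(Q_i,Q_k)}{\sqrt{\lambda_i\lambda_k}}=\sqrt{\lambda_i\lambda_k}\Cov(Y_i,Y_k)+1(i=k)\,\E Y_i ,
\end{equation}
and in particular $w\le\chi$.

\section{A Poincar\'e Inequality for Exponential Jumps}
\label{sec.poincare}

A function may have small differences $\delta_jh$ and a large gradient, so Theorem \ref{thm.kls} cannot be applied to it directly. We move the derivatives onto a test function instead.

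\begin{theorem}[Jump Inequality]
\label{thm.poincare}
Let $Z$ have a log-concave density on a Euclidean space, and put $\kappa_Z=\|\Cov Z\|$. Let $u_1,\ldots,u_n$ satisfy $\sum_j\langle u_j,y\rangle^2=|y|^2$ for all $y$. Suppose that for each $j$ we have $Z=Z^j+E_ju_j$, where $E_j$ is exponential with rate $\gamma_j$ and independent of $Z^j$. Put $\delta_jh=\E[h(Z)-h(Z^j)\mid Z]$. Then for every Lipschitz $h$,
\[
\Var h(Z)\le\Big(2\sqrt{K\kappa_Z}+\frac1{\gamma_{\min}}\Big)^2\sum_j\gamma_j^2\|\delta_jh\|^2 .
\]
If the $u_j$ form an orthonormal basis, the factor before the sum is at most $9K\kappa_Z$.
\end{theorem}
\begin{proof}
Let $\partial_j$ be the derivative along $u_j$, and let $\Gamma=\sum_j\gamma_j^2\|\delta_jh\|^2$. Let $v$ be locally Lipschitz with $v,\nabla v\in L^2$. Condition on $Z^j$ and apply (\ref{eqn.expo}) to
\[
g(s)=\big(h(Z^j+su_j)-h(Z^j)\big)\,v(Z^j+su_j).
\]
Since $g(0)=0$, rearranging and conditioning on $Z$ gives
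\begin{equation}
\label{eqn.ibp}
\E[v\,\partial_jh]=\E\big[\delta_jh\,(\gamma_jv-\partial_jv)\big].
\end{equation}

Taking $v=1$ shows that $|\E\nabla h|^2=\sum_j(\E\partial_jh)^2\le\Gamma$. So the linear function $\ell(y)=\langle\E\nabla h,y\rangle$ has variance at most $\kappa_Z\Gamma$.

Let $h_0=h-\ell$, and let $\E|\nabla v|^2\le1$. We have $\|v-\E v\|\le\sqrt{K\kappa_Z}$ by Theorem \ref{thm.kls}, and $\|\partial_jv\|\le1$ because $|u_j|\le1$. By (\ref{eqn.ibp}),
\[
\E[v\,\partial_jh_0]=\E[(v-\E v)\,\partial_jh]\le\|\delta_jh\|\big(\gamma_j\sqrt{K\kappa_Z}+1\big).
\]
This bounds $\|\partial_jh_0\|_{-1}$. The norm $\|\cdot\|_{-1}$ is Hilbertian. Thus $\sum_j\|\partial_jh_0\|_{-1}^2$ is the trace of a quadratic form in the direction of differentiation, and it equals the same sum over an orthonormal basis. Theorem \ref{thm.dual} gives $\Var h_0\le(\sqrt{K\kappa_Z}+1/\gamma_{\min})^2\Gamma$. Adding the standard deviations of $\ell$ and $h_0$ proves the inequality. If $|u_j|=1$, then $\kappa_Z\ge\Var\langle Z,u_j\rangle\ge\gamma_j^{-2}$, which gives the last statement.
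\end{proof}

By Proposition \ref{thm.jump} the theorem applies to $Z=(\sqrt{\mu_j}\,T_j)_j$, with $\gamma_j=\sqrt{\mu_j}$. For Lipschitz $h$ we obtain
\begin{equation}
\label{eqn.poincareT}
\Var h(T)\le9K\kappa\sum_j\mu_j\|\delta_jh\|^2 .
\end{equation}

\section{The Upper Bound}
\label{sec.upper}

In this section $P_t$ is the semigroup of $\eta$, and $f$ is a bounded measurable function of $\eta$ with stationary mean zero. Its sensitivity to matches is measured by
\[
\En(f)=\sum_j\mu_j\,\E\big(f(\eta)-f(R_j\eta)\big)^2 .
\]
Let $\xi$ be a Poisson process on all of $\{1,\ldots,I\}\times\R_+$, independent of $T$. Then $\xi\cap D(T)$ has the stationary law of $\eta$. We put
\[
\hat f(T,\xi)=f(\xi\cap D(T)),
\]
and let $\delta_j$ act on the argument $T$ with $\xi$ held fixed. Such a jump is blind to $\xi$, and it may remove any number of agents where a real good removes one. The first step shows that this costs only a constant factor.

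\begin{proposition}
\label{thm.cut}
$\sum_j\mu_j\|\delta_j\hat f\|^2\le12\,\En(f)$.
\end{proposition}
\begin{proof}
Fix $j$ and $T$, and let $\eta=\xi\cap D(T)$ and $\varphi=f-f\circ R_j$. Let $a_1>\cdots>a_N$ be the ages of the points of $\eta$ with type in $\C(j)$. Their \emph{depths} $d_k=G(T)-G(T^{j,a_k})$ form a Poisson process of rate 1 on $[0,d_{\max}]$, where $d_{\max}=G(T)-G(T^{j,0})$. By (\ref{eqn.kernel}), a $j$-jump independent of $\xi$ removes at least $k$ of these points with probability $e^{-d_k}$. Telescoping,
\begin{equation}
\label{eqn.telescope}
\delta_j\hat f=\sum_{k=1}^Ne^{-d_k}\varphi(R_j^{k-1}\eta).
\end{equation}

Given $d_k=s$, the configuration $R_j^{k-1}\eta$ consists of one point at depth $s$, Poisson points at greater depths, and the points of types outside $\C(j)$. Its law does not depend on $k$. Let $\psi(s)$ be the mean of $\varphi^2$ under this law. The $k$th term of (\ref{eqn.telescope}), taken to be zero if $k>N$, has second moment
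\[
\int_0^{d_{\max}}e^{-2s}\frac{s^{k-1}}{(k-1)!}\,e^{-s}\psi(s)\,ds
\le2^{1-k}\int_0^{d_{\max}}e^{-s}\psi(s)\,ds=2^{1-k}\,\E[\varphi(\eta)^2\mid T].
\]
Here we used $e^{-2s}(2s)^{k-1}\le(k-1)!$, and the fact that $\varphi(\eta)=0$ when $N=0$. Now apply Minkowski's inequality, with $(\sum_{k\ge1}2^{(1-k)/2})^2=(2+\sqrt2)^2<12$. Then average over $T$ and sum over $j$.
\end{proof}

\begin{proposition}
\label{thm.smooth}
For every $b>0$,
\[
\|P_bf\|^2\le108K\kappa\,\En(f)+\frac wb\,\|f\|^2 .
\]
\end{proposition}
\begin{proof}
\emph{Step (i): averaging out the lags.}
Let $\bar f(\xi)=\E[\hat f\mid\xi]$. Choose an orthonormal basis $(e_n)$ of $L^2(\xi)$ consisting of bounded functions, and put $h_n(T)=\E[\hat f\,e_n(\xi)\mid T]$. For any $T,\tilde T$, the sets $\xi\cap D(T)$ and $\xi\cap D(\tilde T)$ differ with probability at most $\sum_i\lambda_i\max_j|T_j-\tilde T_j|$. Hence $h_n$ is Lipschitz. Moreover $\delta_jh_n$ is the $n$th coefficient of $\delta_j\hat f$. We sum (\ref{eqn.poincareT}) over $n$, and use Parseval's identity and Proposition \ref{thm.cut}:
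\begin{equation}
\label{eqn.step1}
\|\hat f-\bar f\|^2\le108K\kappa\,\En(f).
\end{equation}

\emph{Step (ii): averaging out the old points.}
Let $\xi^0$ be the part of $\xi$ with ages at most $b$, and let $\xi^i$ be the part with type $i$ and ages above $b$. These parts are independent. Put $\tilde f=\E[\bar f\mid\xi^0]$. On $L^2(\xi)$ define the mutually orthogonal projections
\[
\Pi_i=\E[\,\cdot\mid\xi^0,\ldots,\xi^i]-\E[\,\cdot\mid\xi^0,\ldots,\xi^{i-1}],\qquad i=1,\ldots,I,
\]
so that $\bar f-\tilde f=\sum_i\Pi_i\bar f$. If $Y_i\le b$, the function $\hat f(T,\cdot)$ does not depend on $\xi^i$, and $\Pi_i$ annihilates it. Writing $\E_T$ for the average over $T$, the Cauchy--Schwarz inequality gives
\[
\|\Pi_i\bar f\|^2=\big\|\E_T\big[1(Y_i>b)\,\Pi_i\hat f(T,\cdot)\big]\big\|^2\le P(Y_i>b)\;\E_T\|\Pi_i\hat f(T,\cdot)\|^2 .
\]
Since $P(Y_i>b)\le w/b$, summation over $i$ yields
\begin{equation}
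\label{eqn.step2}
\|\bar f-\tilde f\|^2\le\frac wb\,\|f\|^2 .
\end{equation}

\emph{Step (iii): the recent points are independent of the initial state.}
We realize $(T,\xi)$ in the running system. Let $T=T(b)$. Let $\xi$ be the union of $\eta(b)$ and the points outside $D(T(b))$ of an independent Poisson process. By Theorem \ref{thm.lags}(i), given $\Hh_b$ this is a Poisson process on the whole space. Thus $\xi$ is independent of $\Hh_b$, the pair $(T,\xi)$ has the law used above, and $f(\eta(b))=\hat f(T,\xi)$.

An agent present at time 0 has either been matched by time $b$, in which case it is recorded in $\Hh_b$, or it is a point of $\xi\cap D(T(b))$ with age above $b$. Hence $\eta(0)$ is determined by $\Hh_b,\xi^1,\ldots,\xi^I$, and is independent of $\xi^0$. Since $\E\tilde f=0$,
\[
P_bf(\eta(0))=\E[\hat f-\tilde f\mid\eta(0)] .
\]
Therefore $\|P_bf\|^2\le\|\hat f-\tilde f\|^2=\|\hat f-\bar f\|^2+\|\bar f-\tilde f\|^2$. We conclude by (\ref{eqn.step1}) and (\ref{eqn.step2}).
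\end{proof}

Note that we did not wait for all the initial agents to leave. That can take a time of order $w\log I$, and much longer from atypical states.

\begin{proposition}
\label{thm.energy}
$\int_0^t\En(P_sf)\,ds\le\|f\|^2$.
\end{proposition}
\begin{proof}
Let $N_j$ count the goods of type $j$. Put $g_s=P_{t-s}f$ and
\[
H_j(s)=g_s(R_j\eta(s-))-g_s(\eta(s-)),\qquad M=\sum_j\int_0^tH_j(s)\,\big(dN_j(s)-\mu_j\,ds\big).
\]
The integrands are bounded and predictable, so $\E M^2=\int_0^t\En(g_s)\,ds$. Inserting a good of type $j$ at time $s$ changes the conditional mean of $f(\eta(t))$, given the past, by $H_j(s)$. By Mecke's formula \cite[Chapter 4]{lp},
\[
\E[f(\eta(t))M]=\sum_j\mu_j\int_0^t\E H_j(s)^2\,ds=\E M^2 .
\]
The Cauchy--Schwarz inequality gives $\E M^2\le\|f\|^2$.
\end{proof}

\begin{theorem}[Upper Bound]
\label{thm.upper}
$\tau_\eta\le864K\kappa+8w$.
\end{theorem}
\begin{proof}
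For $s\le t$ we have $\|P_{t+b}f\|\le\|P_bP_sf\|$. Apply Proposition \ref{thm.smooth} to $P_sf$, average over $s\in[0,t]$, and use Proposition \ref{thm.energy}:
\[
\|P_{t+b}f\|^2\le\Big(\frac{108K\kappa}t+\frac wb\Big)\|f\|^2 .
\]
For $t=864K\kappa$ and $b=8w$ the factor is $1/4$. Bounded functions are dense in $L^2$, so $r_\eta(t+b)\le1/2$.
\end{proof}

\section{The Lower Bounds, and the Passage from Delays to Queue Lengths}
\label{sec.lower}

The lower bounds come from test functions. Let $\phi(t)$ be a function of $Z(t)$. If $r_Z(t)\le1/2$, then $\|\phi(t)-\phi(0)\|^2\ge\Var\phi$. Hence
\begin{equation}
\label{eqn.test}
\|\phi(t)-\phi(0)\|^2\le Lt\ \text{ for all }t\qquad\Longrightarrow\qquad\tau_Z\ge\Var(\phi)/L .
\end{equation}

\begin{proposition}
\label{thm.lower}
$\tau_Q\ge\chi/4$ and $\tau_\eta\ge\sigma/12$.
\end{proposition}
\begin{proof}
Choose $\phi=\sum_ib_iQ_i$ with $\sum_i\lambda_ib_i^2=1$ and $\Var\phi=\chi$. Its increment over $(0,t]$ is a weighted count of arrivals minus a weighted count of departures. By Theorem \ref{thm.product} the two counts have equal means, and each has variance $t$. So (\ref{eqn.test}) holds with $L=4$.

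Next choose $\phi=\sum_ja_j\mu_jm_j$ with $\sum_j\mu_ja_j^2=1$ and $\Var\phi=\sigma$. Let $\phi^*=\sum_ja_j\mu_jT_j$. Writing $\Delta$ for the amount by which a good reduces the lag of its type $j$,
\begin{equation}
\label{eqn.increment}
\phi^*(t)-\phi^*(0)=\sum_ja_j\big(\mu_jt-N_j(t)\big)+\sum_{\text{goods in }(0,t]}a_j(1-\mu_j\Delta).
\end{equation}
The first sum has second moment $t$. We expand the square of the second by Mecke's formula. An arriving good finds $T$ with density $p$. By Proposition \ref{thm.jump}, its variable $1-\mu_j\Delta$ has mean 0 and variance 1. It is independent of the lags after the jump, and hence of all later jumps. The cross terms vanish, and the second moment is again $t$. Thus $\|\phi^*(t)-\phi^*(0)\|\le2\sqrt t$.

We have $\phi^*-\phi=\sum_ja_jU_j$, where $U_j=\mu_j(T_j-m_j)$. By Theorem \ref{thm.lags}(iii) the $U_j(0)$ are standard exponentials, independent of each other, of $\eta(0)$ and of future arrivals. The variable $U_l(t)$ depends on $U_j(0)$ only if $l=j$ and no good of type $j$ arrives in $(0,t]$, and then it depends on it additively. Hence $\Cov(U_j(0),U_l(t))=1(j=l)e^{-\mu_jt}$. The increment of $\phi^*-\phi$ therefore has second moment $2\sum_ja_j^2(1-e^{-\mu_jt})\le2t$. So (\ref{eqn.test}) holds for $\phi$ with $L=(2+\sqrt2)^2<12$.
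\end{proof}

It remains to show that large fluctuations of the delays are visible in the queue lengths. We apply Theorem \ref{thm.poincare} a second time, on the side of the agents.

\begin{proposition}
\label{thm.compare}
$\sigma\le9K(\chi+1/\lambda_{\min})$.
\end{proposition}
\begin{proof}
Let $x_i=Y_i-E_i$, where the $E_i$ are exponentials of rates $\lambda_i$, independent of each other and of $T$. The positive parts of the $x_i$ are jointly distributed as the ages of the oldest agents of each type, with age 0 for an absent type. So we may take
\[
m_j=\max\Big(0,\max_{i\in\C(j)}x_i\Big).
\]
The pair $(x,T)$ has density proportional to $\exp(\sum_i\lambda_ix_i-\sum_j\mu_jT_j)$ on the set where $T_j\ge m_j$ for all $j$. It follows that $x$ has a log-concave density, and that given $x$ the $T_j-m_j$ are independent exponentials of rates $\mu_j$.

Theorem \ref{thm.poincare} applies to $Z=(-\sqrt{\lambda_i}\,x_i)_i$, with $\gamma_i=\sqrt{\lambda_i}$, and with $Z^i$ obtained by raising $x_i$ to $Y_i$. By (\ref{eqn.cox}), $\kappa_Z\le\chi+1/\lambda_{\min}$. Let $h=\sum_ja_j\mu_jm_j$ with $\sum_j\mu_ja_j^2=1$. Raising $x_i$ to $Y_i$ changes $h$ by
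\[
\sum_{j\in\S(i)}a_j\mu_j(Y_i-m_j)^+ .
\]
Here $(Y_i-m_j)^+=\min(T_j-m_j,y)$, where $y=(\min_{l\in\S(i)\setminus\{j\}}T_l-m_j)^+\in[0,\infty]$. An exponential variable $E$ of rate $\mu$ satisfies $\mu\E\min(E,y)=P(E<y)$. Consequently
\[
\delta_ih=-\E[a_{j(i)}\mid x],
\]
where $j(i)$ is the almost surely unique index in $\S(i)$ with $T_{j(i)}=Y_i$. By Jensen's inequality,
\[
\sum_i\lambda_i\|\delta_ih\|^2\le\sum_ja_j^2\sum_i\lambda_iP(j(i)=j)=\sum_ja_j^2\,\E\,\partial_jG(T)\le\sum_j\mu_ja_j^2=1 .
\]
The last inequality holds because $\E[\partial_jG-\mu_j]=\int_{\R_+^J}\partial_jp\le0$. Hence $\Var h\le9K\kappa_Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
$Q$ is a function of $X$, and $X$ is a function of $\eta$, so $\tau_Q\le\tau_X\le\tau_\eta$. Proposition \ref{thm.lower} and $w\le\chi$ give both lower bounds, since $\sigma+w\le12\tau_\eta+4\tau_\eta$. Theorem \ref{thm.upper} and (\ref{eqn.kappa}) give the upper bound in (\ref{eqn.mainD}). Proposition \ref{thm.compare} and $w\le\chi$ then give the upper bound in (\ref{eqn.mainQ}).
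\end{proof}

\section{Heavy Traffic, Empty Starts, and Symmetric FCFS Matching}
\label{sec.worst}

Each set $A$ of agent types, served by the pooled goods of $\S(A)$, defines an $M/M/1$ queue. Its relaxation time has order $\mu_{\S(A)}/(\mu_{\S(A)}-\lambda_A)^2$. One might expect the slowest of these bottlenecks to set the pace of the system. This is far from true.

\begin{theorem}[Worst Case]
\label{thm.worst}
For every graph and all rates with $\rho<1$,
\[
\tau_\eta\le\frac{C\,J}{\mu_{\min}(1-\rho)^2}.
\]
For every $J\ge3$ and $7/8\le\rho<1$ there is a system with $\mu_{\min}=1$ and $\tau_Q\ge cJ/(1-\rho)^2$. In that system all mean waits are at most $3/(1-\rho)$, and all bottleneck times are at most $C/(J(1-\rho)^2)$.
\end{theorem}
\begin{proof}
For $k=1,2$ we have $\int\partial_j(T_j^kp)=0$, and $\sum_jT_j^k\partial_jG=\sum_i\lambda_iY_i^k$ almost everywhere. With (\ref{eqn.level}) this gives
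\[
k\sum_j\E T_j^{k-1}=\E\Big[\sum_j\mu_jT_j^k-\sum_i\lambda_iY_i^k\Big]\ge(1-\rho)\sum_j\mu_j\E T_j^k .
\]
Hence
\begin{equation}
\label{eqn.moments}
\sum_j\mu_j\E T_j\le\frac J{1-\rho},\qquad\sum_j\mu_j\E T_j^2\le\frac{2J}{\mu_{\min}(1-\rho)^2}.
\end{equation}
The first sum is at least $\mu_{\min}w$ and the second is at least $\kappa$. Theorem \ref{thm.upper} gives the upper bound.

For the example let $n=J-2$ and $\varepsilon=2(1-\rho)\le1/4$. There are good types $s_0,s_*$ of rate $n$ each, and $s_1,\ldots,s_n$ of rate 1 each. The agent types are:
\[
\begin{array}{l|ccc}
\text{type}&c_0&c_*&c_k\ (1\le k\le n)\\ \hline
\text{rate}&n&(1-\varepsilon)n&1-\varepsilon\\
\text{compatible goods}&s_0,s_*&s_*&s_k,s_*
\end{array}
\]
The load is $1-\varepsilon/2=\rho$, attained by $\{c_0,c_*\}$. Every nonempty $A$ has $\mu_{\S(A)}-\lambda_A\ge\varepsilon n$ and $\mu_{\S(A)}\le3n$, which bounds the bottleneck times. Let $y$ be the lag of $s_*$. All $Y_i$ are at most $y$, and $\E y\le3/(1-\rho)$ by (\ref{eqn.moments}).

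Integrating (\ref{eqn.p}) over the other lags, $y$ has density proportional to
\[
(y+1/n)\,\big(u(1-u)\big)^n,\qquad u=(1-\varepsilon)e^{-\varepsilon y}.
\]
This increases in $y$ while $u\ge1/2$, and in particular on $[0,0.4/\varepsilon]$. So $P(y\ge0.2/\varepsilon)\ge1/2$. Given such a $y$, the event $T_0<y$ has probability $y/(y+1/n)\ge4/9$, and on this event $Y_0=T_0$ is uniform on $[0,y]$. Hence $\Var Y_0\ge c/\varepsilon^2$. By (\ref{eqn.cox}), $\chi\ge n\Var Y_0$, and Proposition \ref{thm.lower} completes the proof.
\end{proof}

In this example the many small queues keep $s_*$ occupied with old agents. The younger agents of type $c_0$ are then left to $s_0$ alone, whose rate equals theirs. The system contains a critical queue that no subset condition reveals, but $\chi$ detects it.

\begin{corollary}[Finite Horizons]
\label{cor.finite}
\leavevmode
\begin{compactenum}[(i)]
\item If the system starts empty, the total variation distance of $\eta(t)$ from stationarity is at most
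\[
B^{-1/2}\,2^{-t/\tau_\eta}\le(1-\rho)^{-J/2}\,2^{-t/\tau_\eta}.
\]
\item In the stationary system let $N_{ij}(t)$ count the matches of agent type $i$ with good type $j$ in $(0,t]$, and let $\nu_{ij}t$ be its mean. Then
\[
\|N_{ij}(t)-\nu_{ij}t\|\le\big(1+2\sqrt{\mu_j\tau_X}\big)\sqrt{\nu_{ij}t}.
\]
\end{compactenum}
\end{corollary}
\begin{proof}
(i) If $f$ is a centered indicator, then $\sqrt B\,|P_tf(\emptyset)|\le\|P_tf\|\le r_\eta(t)/2$, and we apply (\ref{eqn.decay}). By Theorem \ref{thm.lags}(iii) and (\ref{eqn.level}), $1/B\le(1-\rho)^{-J}$.

(ii) Let $F$ be the set of lists in which a good of type $j$ would take an agent of type $i$, so that $\nu_{ij}=\mu_j\pi_X(F)$. Then $N_{ij}(t)$ is the sum of $\mu_j\int_0^t1_F(X(s))\,ds$ and a martingale of variance $\nu_{ij}t$. By (\ref{eqn.decay}) the former has variance at most $4t\tau_X\mu_j^2\pi_X(F)$.
\end{proof}

We next consider the symmetric model of \cite{ckw,aw,abmw}. Here no good is lost: each takes the first unmatched compatible agent of an infinite sequence. Let $J\ge2$ and $\sum_i\lambda_i=\sum_j\mu_j$. Assume complete resource pooling, that is, $\lambda_{\U(S)}<\mu_S$ for every nonempty proper set $S$ of good types, where $\U(S)=\{i:\S(i)\subseteq S\}$.

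Place the agents at Poisson points of a line, with rates $\lambda_i$, and let the goods act in their order at Poisson times, with rates $\mu_j$. Let $-T_j$ be the position of the last agent taken by type $j$. We regard $T$ modulo a common shift of its coordinates. This is the chain of \cite{aw}, with distances in place of counts. The exponent in (\ref{eqn.p}) is invariant under common shifts. With $S_z=\{j:T_j>z\}$ it equals
\[
-\int_{\min_jT_j}^{\max_jT_j}\big(\mu_{S_z}-\lambda_{\U(S_z)}\big)\,dz ,
\]
so (\ref{eqn.p}) defines a log-concave probability density $p^\circ$ on the quotient space. Under $p^\circ$ let
\[
\kappa^\circ=\max\Big\{\Var\sum_ja_j\mu_jT_j:\ \sum_j\mu_ja_j=0,\ \sum_j\mu_ja_j^2=1\Big\}.
\]

\begin{theorem}[Symmetric Matching]
\label{thm.symmetric}
The density $p^\circ$ is stationary for $T$, and
\[
\kappa^\circ/4\le\tau_T\le17K\kappa^\circ .
\]
\end{theorem}
\begin{proof}
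Let $D(T)=\{(i,a):-\infty<a<Y_i\}$, where $a$ is minus the position, and start with the unmatched agents Poisson on $D(T(0))$. The induction of Theorem \ref{thm.lags}(i) shows that $T$ is a pure jump Markov process, with kernels (\ref{eqn.kernel}) for all real $z\le T_j$. Proposition \ref{thm.jump} holds with the same proof, once another coordinate is fixed at 0. For bounded Lipschitz $h$ on the quotient, (\ref{eqn.expo}) gives $\sum_j\mu_j\E\delta_jh=\E\sum_j\partial_jh=0$. So $p^\circ$ is stationary. Identity (\ref{eqn.increment}) remains true when $\sum_j\mu_ja_j=0$, and with (\ref{eqn.test}) it gives the lower bound.

Let $Z$ and $u_j$ be the orthogonal projections of $(\sqrt{\mu_l}\,T_l)_l$ and of the $j$th unit vector onto the hyperplane orthogonal to $(\sqrt{\mu_l})_l$. Theorem \ref{thm.poincare} applies with $\gamma_j=\sqrt{\mu_j}$ and $\kappa_Z=\kappa^\circ$. For the rarest good type $|u_j|^2=1-\mu_j/\sum_l\mu_l\ge1/2$, so $\kappa^\circ\ge1/(2\mu_{\min})$. The factor in Theorem \ref{thm.poincare} is therefore at most $12K\kappa^\circ$. As before, $P_t$ preserves bounded Lipschitz functions. For such a function $h$ of mean zero,
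\[
-\frac d{dt}\|P_th\|^2=\sum_j\mu_j\E\big(P_th(T)-P_th(T')\big)^2\ge\sum_j\mu_j\|\delta_jP_th\|^2\ge\frac{\|P_th\|^2}{12K\kappa^\circ},
\]
where $T'$ in the $j$th term results from a $j$-jump. Since $12\ln4<17$, the upper bound follows.
\end{proof}

The types matched after time $t$ depend on the past only through $T(t)$. Thus $r_T(t)$ also bounds the correlation between any statistic of the types matched before time 0 and any statistic of the types matched after time $t$.

\section{Two Illustrative Examples}
\label{sec.examples}

\paragraph{Redundancy-$d$}
There are $J$ good types of rate 1, and one agent type for each set of $d$ good types, where $2\le d\le J$. The agent types have equal rates, with total $\rho J$ \cite{redd}. We show that for each of $Q$, $X$ and $\eta$, uniformly in $J$, $d$ and $\rho$,
\begin{equation}
\label{eqn.redd}
1+\tau\;\asymp\;1+\frac1{d(1-\rho)}+\frac1{J(1-\rho)^2}.
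\end{equation}

The agents compatible only with a given set of $k$ good types have total rate $\rho kq_k$, where $q_k=\binom{k-1}{d-1}/\binom{J-1}{d-1}$. Let $V_k$ be the distance from the $k$th largest lag to the next one, or to 0 if $k=J$. By (\ref{eqn.p}) the $V_k$ are independent exponentials with rates $k(1-\rho q_k)$, and
\[
\sum_jT_j=\sum_kkV_k,\qquad G=\rho\sum_kkq_kV_k .
\]
The density $p$ is log-supermodular, so the lags have nonnegative covariances \cite{kr}. They are also exchangeable, so the constant vector is a top eigenvector. Therefore
\[
\kappa=\frac1J\sum_{k=1}^J\frac1{(1-\rho q_k)^2},\qquad
w=\frac{\E G}{\rho J}\le\kappa,\qquad
\chi\ge\frac{\Var G}{\rho J}=\frac\rho J\sum_{k=1}^J\frac{q_k^2}{(1-\rho q_k)^2}.
\]
These formulas give $1\le\kappa\le2+2\chi$. Theorem \ref{thm.upper} and Proposition \ref{thm.lower} now yield $1+\tau\asymp\kappa$. Finally, $1-q_{J-l}$ is the probability that a random $(d-1)$-subset of $J-1$ items meets $l$ given items, which has order $\min(1,ld/J)$. Hence
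\[
\kappa\asymp\frac1J\sum_{l=0}^{J-1}\big(1-\rho+\min(1,ld/J)\big)^{-2}.
\]
Separating the term $l=0$ and comparing with an integral gives (\ref{eqn.redd}).

Dedicated queues, with $d=1$, relax in a time of order $(1-\rho)^{-2}$. A second compatible type reduces this to $(1-\rho)^{-1}$ as soon as $J\ge1/(1-\rho)$.

\paragraph{The long chain}
In the symmetric model place $J\ge3$ good types on a cycle, with one agent type for each adjacent pair, and let all rates be 1. Then
\[
p^\circ(T)\propto\exp\Big(-\frac12\sum_j|T_{j+1}-T_j|\Big).
\]
The increments $T_{j+1}-T_j$ are exchangeable and symmetric, and their sum is zero. Half the sum of their absolute values has a Gamma distribution with shape $J-1$. So each increment has mean absolute value $2(J-1)/J$, and by log-concavity its variance has order 1. Their covariance matrix is thus $v$ times the projection onto vectors of sum zero, with $v\asymp1$. The covariance matrix of the centered lags is $v$ times the pseudoinverse of the Laplacian of the cycle. By Theorem \ref{thm.symmetric},
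\[
\tau_T\asymp\kappa^\circ=\frac v{4\sin^2(\pi/J)}\asymp J^2 .
\]
Matches are made at rate $J$, so the long chain needs of the order of $J^3$ matches to forget its state.

\end{document}
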